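\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.25cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\g}{\mathbf g}
\newcommand{\eps}{\varepsilon}
\newcommand{\cst}{\mathfrak c}
\newcommand{\bphi}{{\bm\phi}}
\newcommand{\Rem}{\operatorname{Rem}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{On \L ojasiewicz Exponents and Explicit Degree Bounds\\ in Putinar's Positivstellensatz}
\author{Claude}
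\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Putinar's Positivstellensatz certifies with sums of squares that a polynomial is positive on a compact basic semi-algebraic set. Baldi, Mourrain and Parusi\'nski gave an explicit degree bound for this certificate, proportional to $\cst^7\eps^{-(7L+3)}$. Here $\eps$ is the positivity margin, and $L$ and $\cst$ are the exponent and constant of a \L ojasiewicz inequality between the polynomial and the constraints. Recent work has determined the worst-case order in $\eps$, with unspecified constants. We prove bounds proportional to $\cst^{1/2}(2/\eps)^{L/2}$ for every $L\ge 1/2$, with an explicit polynomial dependence on all the other parameters. For $L\ge1$, the bound is nearly linear in the number of variables, linear in the degrees, and independent of the number of constraints. For $L<1$, its exponent is smaller than the exponent $1/2$ known so far without a constraint qualification. We show that the exponent $L/2$ is optimal for every rational $L\in[1/2,1]$.
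\end{abstract}

\section{Introduction}

Sums of squares turn the positivity of a polynomial into an algebraic identity. Let $\Sigma^2$ be the cone of sums of squares in $\R[X]=\R[X_1,\dots,X_n]$. A tuple $\g=(g_1,\dots,g_r)$ of polynomials defines a \emph{basic closed semi-algebraic set} and a \emph{quadratic module}:
\[
S=\{x\in\R^n\mid g_1(x)\ge0,\dots,g_r(x)\ge0\},\qquad
\cQ(\g)=\Sigma^2+\Sigma^2g_1+\dots+\Sigma^2g_r .
\]
Every element of $\cQ(\g)$ is non-negative on $S$. The module is \emph{Archimedean} if it contains $R^2-|X|^2$ for some $R>0$, where $|\cdot|$ is the Euclidean norm. In that case there is a partial converse.

\begin{theorem}[Putinar's Positivstellensatz \cite{Put93}]
If $\cQ(\g)$ is Archimedean, then it contains every polynomial $f$ that is positive on $S$.
\end{theorem}

The \emph{Effective Positivstellensatz} asks for the degree $m$ of such a representation, in terms of the data and of the relative size $\eps$ of the minimum of $f$ on $S$. An answer is also a convergence rate for Lasserre's hierarchy \cite{Las01}.

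Stengle \cite{Ste96} showed that a degree of order $\eps^{-1/2}$ can be necessary. The first general upper bound, due to Nie and Schweighofer \cite{NS07}, is exponential in a power of $\eps^{-1}$. Baldi and Mourrain \cite{BM23} found a polynomial one. Baldi, Mourrain and Parusi\'nski \cite[Th.~3.1]{BMP} then obtained
\begin{equation}\label{eq:BMP}
m=O\big(n^2\,r\,d(\g)^6\,\cst^7\,\eps^{-(7L+3)}\big),\qquad d(\g)=\max_i\deg g_i,
\end{equation}
with an absolute implied constant. The parameters $L$ and $\cst$ come from a \L ojasiewicz inequality $F^L\le\cst\,G$, where $F$ measures how far $f$ drops below its minimum on $S$ and $G$ measures the violation of the constraints (Definition~\ref{def:loja}).

Later work uses the inequality $E^{L_{E,G}}\le\cst_{E,G}\,G$ for the Euclidean distance $E$ to $S$. Its exponent satisfies $L_{E,G}\ge\max(1,L)$, when $L$ is taken minimal. Heijmans-Kuryatnikova, Vera and Zuluaga \cite{HVZ26} reached the order $\eps^{-2L_{E,G}}$ by lifting the problem to a hypercube. Special sets were treated by polynomial kernels in \cite{FF21,LS23,BS24,GKV26}. The worst-case order in $\eps$ was settled in October 2026.

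\begin{theorem}[{\cite[Th.~2.2]{BGH26}, \cite[Th.~1.1]{ZG26}}]\label{thm:universal}
Let $\cQ(\g)$ be Archimedean, $S\ne\emptyset$, and $p\ge0$ on $S$. There is a constant $C(\g,p)$ such that, for $0<\tau\le1$, the polynomial $p+\tau$ has a representation in $\cQ(\g)$ of degree at most $C(\g,p)\,\tau^{-1/2}\log^2(2/\tau)$.
\end{theorem}

Both papers show that this order is attained. The announcement \cite{BGH26}, whose theorems come with Lean certificates, also gives the order $\eps^{-L_{E,G}/2}$ in general. It gives the sharp order $\eps^{-1/4}$ on the hypercube and under the Constraint Qualification Condition (CQC), which requires linearly independent gradients of the active constraints at each point of $S$.

These results leave two questions about \eqref{eq:BMP} open. First, their constants depend on the dimension, the degrees and the constraints in an unspecified way. In \cite{ZG26}, for instance, they come from the Krivine--Stengle Positivstellensatz and quantifier elimination. So the new results do not say whether the improved exponents are compatible with a polynomial dependence on the other parameters. Second, the exponent $L$ in \eqref{eq:BMP} can be smaller than $1$, and the new results do not take advantage of this.

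\subsection{Contributions and outline}

We answer both questions. Let $d$ bound the degrees of $f$ and of the $g_i$. Theorem~\ref{thm:main} gives, with absolute implied constants,
\begin{align*}
m&=O\big(n\log n+n\,d\,\cst^{1/2}(2/\eps)^{L/2}\big)&&\text{for }L\ge1,\\
m&=O\big((n+r)^{5/2}\,d\,\cst^{1/2}(2/\eps)^{L/2}\big)&&\text{for }L\ge1/2 .
\end{align*}
The first bound holds in the setting of \eqref{eq:BMP}, and has a smaller exponent for each of $n$, $r$, $d(\g)$, $\cst$ and $\eps^{-1}$. To our knowledge it is the first bound of order $\eps^{-L/2}$ with an explicit constant. For $L<1$, the second bound improves by a power of $\eps$ on all the bounds above that do not assume the CQC. Theorem~\ref{thm:sharp} shows that its exponent is optimal. Corollary~\ref{cor:intrinsic} refines Theorem~\ref{thm:universal} for every Archimedean module, by replacing the exponent $1/2$ with an exponent in $[1/4,1/2]$ that depends only on $f$ and on the set $S$.

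We do not improve the worst-case orders of \cite{BGH26,ZG26}, which are optimal. For fixed data and $\eps\to0$, Theorem~\ref{thm:main} is weaker than Theorem~\ref{thm:universal} when $L>1$. It is also weaker than the CQC bound of \cite{BGH26} when the CQC holds and $L>1/2$. In those cases the gain lies only in the explicit dependence on the other parameters.

The proof builds a certificate of low degree around each point and glues these certificates with a partition of unity. The gluing is a variant of the kernel method of \cite{FF21,LS23,GKV26}, in which local certificates replace the values of $f$. The use of one extra variable per constraint is close to the lifting of \cite{HVZ26}. For fixed $n,r,d$, the exponent of our second bound could also be derived from such a lifting and the hypercube theorem of \cite{BGH26}, but without control of the constant. We control it by an inequality for cubic polynomials whose loss is linear in the dimension (Lemma~\ref{lem:cubic}). This lemma is inspired by the decomposition of non-negative $C^{3,1}$ functions into squares due to Fefferman and Phong \cite{FP78}. Sums of squares representations of quartically regularized cubics are also studied by Zhu and Cartis \cite{ZC26}.

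Section~\ref{sec:local} derives the local certificates from the \L ojasiewicz inequality. Section~\ref{sec:main} contains the main theorem, the lower bound and the consequences. A univariate kernel estimate is proved in Appendix~\ref{app}.

\subsection{Notation and conventions}

Throughout, $S\neq\emptyset$. The letter $C$ and the symbol $O(\cdot)$ stand for absolute constants, which may change from line to line.

\subsection*{Normalization assumption}
We fix $0<R\le1$ such that
\begin{equation}\label{eq:norm}
g_0:=R^2-|X|^2\in\cQ(\g).
\end{equation}
Any value of $R$ can be reached by a dilation; \cite{BMP} takes $R=1$. The set $S$ lies in the ball $\BB_R=\{g_0\ge0\}$. Write $\Sigma^{2,m}$ for the sums of squares of degree at most $m$, and put
\[
\cQ_0^m=\Sigma^{2,m}+g_0\Sigma^{2,m-2},\qquad
\cQ^m=\cQ_0^m+\sum_{i=1}^r g_i\,\Sigma^{2,m-\deg g_i}.
\]
We say that $p\preceq q$ \emph{in degree $m$} if $q-p\in\cQ^m$. Such a relation can be multiplied by a sum of squares, and the degrees add. Moreover $\cQ_0^a\cdot\cQ_0^b\subset\cQ_0^{a+b}$. An affine function that is non-negative on $\BB_R$ belongs to $\cQ_0^2$, because for a unit vector $v$,
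\begin{equation}\label{eq:affine}
2R\,(R+\langle v,X\rangle)=|X+Rv|^2+g_0 .
\end{equation}

\subsection*{Norms}
We use the simplex and the norm of \cite{BMP}. The simplex $D\supset\BB_1$ has barycentric coordinates
\[
\xi_0=\frac{\sqrt n-X_1-\dots-X_n}{n+\sqrt n},\qquad \xi_j=\frac{1+X_j}{n+\sqrt n}\quad(1\le j\le n).
\]
Its Bernstein basis of degree $s$ consists of the polynomials $B_{s,\alpha}=\binom s\alpha\xi^\alpha$, where $\alpha\in\mathbb N^{n+1}$ has sum $s$. They add up to $1$. For $p=\sum p_\alpha B_{s,\alpha}$ let $\|p\|_{B,s}=\max|p_\alpha|$, and let $\|p\|_B=\|p\|_{B,\deg p}$. This norm dominates the supremum norm on $D$, does not increase with $s$, and satisfies $\|pq\|_{B,s+s'}\le\|p\|_{B,s}\|q\|_{B,s'}$ \cite[Sec.~1]{BMP}. By \eqref{eq:affine} each $\xi_j$ is in $\cQ^2_0$, so
\begin{equation}\label{eq:bern}
\|p\|_{B,s}\pm p\in\cQ_0^{2s}.
\end{equation}

For a tensor $\Lambda$, we write $|\Lambda|$ for the Euclidean norm of its entries. If $\Lambda$ has order $2k$ and $|\Lambda|\le1$, then
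\begin{equation}\label{eq:tensor}
|H|^{2k}\pm\langle\Lambda,H^{\otimes 2k}\rangle\ \text{ is a sum of squares in } H,
\end{equation}
since it is a positive semidefinite quadratic form in $H^{\otimes k}$.

\subsection{Parameters}
\begin{enumerate}
\item $n$ is the number of variables, $r$ is the number of constraints, and $N=n+r$;
\item $f$ is a polynomial with minimum $f^*>0$ on $S$;
\item $d=\max(1,\deg f,\deg g_1,\dots,\deg g_r)$;
\item $\eps=f^*/\|f\|_B$, so that $0<\eps\le1$.
\end{enumerate}

\section{\L ojasiewicz inequalities and local sum of squares representations}\label{sec:local}

Following \cite{BMP}, consider on $D$ the functions
\[
F=\max\Big(0,\frac{f^*-f}{\|f\|_B}\Big),\qquad
G=\max\Big(0,-\frac{g_1}{\|g_1\|_B},\dots,-\frac{g_r}{\|g_r\|_B}\Big).
\]

\begin{definition}\label{def:loja}
A pair $(L,\cst)$ with $L>0$ and $\cst\ge1$ is \emph{admissible} if $F^L\le\cst\,G$ on $D$.
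\end{definition}

Since $F$ vanishes on $S=G^{-1}(0)$, admissible pairs exist by the \L ojasiewicz inequality \cite[Cor.~2.6.7]{BCR}. Since $F\le2$, one can replace $(L,\cst)$ by $(L',2^{L'-L}\cst)$ for any $L'\ge L$.

\subsection*{Scaling assumption}
Positive rescalings of $f$ and of the $g_i$ do not affect $F$, $G$, $\eps$ or $\cQ^m$. We therefore take $\|f\|_B=\|g_i\|_B=1$, so that $f^*=\eps$.

The \L ojasiewicz inequality enters the proof only through the following penalty estimate.

\begin{lemma}\label{lem:penalty}
Let $(L,\cst)$ be admissible and let $\omega\in\{1,2\}$ satisfy $\omega L\ge1$. Put $p=\frac12(f-\frac\eps2)$ and $K=\cst^\omega(2/\eps)^{\omega L-1}$. Then $\|p\|_{B,d}\le1$, $K\ge1$, and $p+KG^\omega\ge0$ on $D$.
\end{lemma}
\begin{proof}
The first two claims are clear. We have $2p\ge\eps/2-F$, so only the points where $F>\eps/2$ need attention. There, $F\le F^{\omega L}(2/\eps)^{\omega L-1}\le KG^\omega$.
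\end{proof}

In the rest of this section, and in Propositions~\ref{prop:linear} and~\ref{prop:quadratic}, $p,g_1,\dots,g_r$ are \emph{arbitrary} polynomials of degree at most $d$ with $\|\cdot\|_{B,d}\le1$. There, $G=\max(0,-g_1,\dots,-g_r)$ and $K\ge1$. The polynomial $g_0$ is a generator of $\cQ^m$, so the membership \eqref{eq:norm} is not needed.

\subsection{Taylor expansions in the Bernstein basis}

Given a centre $c$, write $q=\sum_k q_{(k)}$ with $q_{(k)}$ homogeneous of degree $k$ in $X-c$, and put $\Rem_k(q)=\sum_{j\ge k}q_{(j)}$.

\begin{lemma}\label{lem:taylor}
Let $\|q\|_{B,s}\le1$, $c\in\BB_R$ and $u=\frac{2s}{\sqrt n}(X-c)$. Then $|q_{(k)}|\le|u|^k$ on $\R^n$ for all $k\ge0$. For $k\ge1$,
\[
\Rem_k(q)=\sum_\alpha b_\alpha\,\langle\Lambda_\alpha,u^{\otimes k}\rangle,
\]
where $|\Lambda_\alpha|\le1$, and the $b_\alpha\in\cQ_0^{2s}$ are non-negative on $D$ and add up to $1$.
\end{lemma}
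\begin{proof}
We may assume $k\le s$. The formula
\[
\partial_j\sum_\alpha q_\alpha B_{s,\alpha}=\frac{s}{n+\sqrt n}\sum_\alpha(q_{\alpha+e_j}-q_{\alpha+e_0})B_{s-1,\alpha}
\]
shows that each partial derivative of order $k$ has Bernstein coefficients of size at most $(2s/n)^k$. The tensor of these derivatives has $n^k$ entries. It can thus be written as $(2s/\sqrt n)^k\sum_\alpha B_{s-k,\alpha}\Lambda'_\alpha$ with $|\Lambda'_\alpha|\le1$. Evaluation at $c$ gives the first claim. Taylor's integral formula gives the second, with $\Lambda_\alpha=\Lambda'_\alpha/k!$ and
\[
b_\alpha=\int_0^1k(1-\theta)^{k-1}B_{s-k,\alpha}\big(c+\theta(X-c)\big)\,d\theta .
\]
Indeed $\xi_j(c+\theta(X-c))=(1-\theta)\xi_j(c)+\theta\xi_j(X)$, so $b_\alpha$ is a non-negative combination of products of at most $s$ of the $\xi_j$.
\end{proof}

\subsection{Linear penalties}

With a linear penalty, convex duality gives a local certificate with an error of order two.

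\begin{prop}\label{prop:local1}
Suppose that $p+KG\ge0$ on $\BB_R$. Then for every $c\in\BB_R$,
\[
p+\frac{16Kd^2}{n}\,|X-c|^2\in\cQ^{2d+2}.
\]
\end{prop}
\begin{proof}
Let $u=\frac{2d}{\sqrt n}(X-c)$, and let $\ell_0,\ell_1,\dots,\ell_r$ be the affine Taylor polynomials of $p,g_1,\dots,g_r$ at $c$. By Lemma~\ref{lem:taylor} and \eqref{eq:tensor}, the polynomials $|u|^2\pm(p-\ell_0)$ and $|u|^2\pm(g_i-\ell_i)$ belong to $\cQ_0^{2d+2}$. Hence
\[
\ell_0+K\max(0,-\ell_1,\dots,-\ell_r)+(1+K)|u|^2\ge p+KG\ge0\quad\text{on }\BB_R.
\]
By the minimax theorem there are $\lambda_i\ge0$ with $\sum_i\lambda_i\le K$ such that
\[
\psi=\ell_0-\sum_i\lambda_i\ell_i+(1+K)|u|^2\ge0\quad\text{on }\BB_R.
\]
Let $x_0$ minimize $\psi$ on $\BB_R$. The affine Taylor polynomial of $\psi$ at $x_0$ is non-negative on $\BB_R$, and the remainder is a positive multiple of $|X-x_0|^2$. Thus $\psi\in\cQ_0^2$. Finally,
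\[
p+2(1+K)|u|^2=\psi+\sum_i\lambda_ig_i+\big(p-\ell_0+|u|^2\big)+\sum_i\lambda_i\big(\ell_i-g_i+|u|^2\big)+\Big(K-\sum_i\lambda_i\Big)|u|^2
\]
belongs to $\cQ^{2d+2}$, and $2(1+K)\le4K$.
\end{proof}

\subsection{Cubic polynomials and quadratic penalties}

With a quadratic penalty we need an error of order four. The next lemma takes the place of convex duality. Its constant does not depend on the coefficients of $P$.

\begin{lemma}\label{lem:cubic}
Let $P\in\R[H_1,\dots,H_N]$ have degree at most $3$. If $P+|H|^4\ge0$ on $\R^N$, then $P+144N|H|^4$ is a sum of squares.
\end{lemma}
\begin{proof}
1) Let $W=W_2+W_3+|H|^4$ be non-negative, with $W_k$ a form of degree $k$. We show that $W+(9N-1)|H|^4$ is a sum of squares.

Restriction to lines through the origin gives $W_2\ge0$ and $W_3^2\le4W_2|H|^4$. Choose orthonormal coordinates in which $W_2=\sum a_j^2H_j^2$ with $a_1\ge\dots\ge a_N\ge0$. On the span $E_j$ of $e_j,\dots,e_N$ we then have $|W_3|\le2a_j|H|^3$. Let $T$ be the symmetric trilinear form associated with $W_3$. By Banach's theorem \cite{Ban38}, a symmetric multilinear form on a Euclidean space attains its norm on the diagonal. So $T$ has norm at most $2a_j$ on $E_j$.

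Let $H^j$ be the projection of $H$ on $E_j$, with $H^{N+1}=0$. Then
\[
W_3(H^j)-W_3(H^{j+1})=H_j\big(T(e_j,H^j,H^j)+T(e_j,H^j,H^{j+1})+T(e_j,H^{j+1},H^{j+1})\big).
\]
The right side equals $2a_jH_jq_j$ for a quadratic form $q_j$ with $|q_j|\le3|H|^2$; take $q_j=0$ if $a_j=0$. Summing over $j$ gives
\[
W_2+W_3+9N|H|^4=\sum_j(a_jH_j+q_j)^2+\sum_j(3|H|^2-q_j)(3|H|^2+q_j).
\]
A product of two positive semidefinite quadratic forms is a sum of squares, which proves the claim.

2) The cone of sums of squares of degree at most $4$ is closed, so we may assume $P+|H|^4>0$. Put $b=144N$, and for $s\ge0$ let
\[
\mu(s)=\min_{H\in\R^N}\big(P+|H|^4+bs|H|^2\big).
\]
This function is continuous and $0<\mu(0)\le\mu(s)\le P(0)$. Hence $\mu(s)=bs^2$ for some $s>0$. Let $v$ be a minimizer for this $s$. From $P(v)+|v|^4\ge0$ we get $|v|^2\le s$.

The polynomial $P+|H|^4+bs|H|^2-bs^2$ is non-negative and vanishes at $v$. Step 1 applies to it in the variable $H-v$, so
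\begin{equation}\label{eq:shift}
P+|H|^4+bs|H|^2-bs^2+(9N-1)|H-v|^4
\end{equation}
is a sum of squares. So is $2|H|^2+2s-|H-v|^2=|H+v|^2+2(s-|v|^2)$. It follows that
\[
8|H|^4+8s^2-|H-v|^4=\big((2|H|^2+2s)^2-|H-v|^4\big)+4(|H|^2-s)^2
\]
is a sum of squares. Add $9N-1$ times this polynomial, and also $\frac b2(|H|^2-s)^2$, to \eqref{eq:shift}. The result is $P+(144N-7)|H|^4-8s^2$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:local2}
Suppose that $R\le\frac12$ and $p+KG^2\ge0$ on $D$. Let $c\in\BB_R$ and $\gamma_1,\dots,\gamma_r\in(0,2]$. Define $H=(U,V)\in\R[X]^N$ by
\begin{equation}\label{eq:H}
U=4d\,(X-c),\qquad V_i=\frac{g_i-\gamma_i^2}{2\gamma_i}.
\end{equation}
Then $p=\sigma+\rho$, where $\sigma\in\Sigma^{2,4d}$ and $CN^2K|H|^4\pm\rho\in\cQ_0^{8d}$.
\end{prop}
\begin{proof}
At first let $V_1,\dots,V_r$ be independent variables. Then $H=(U,V)$ is a system of affine coordinates on $\R^n\times\R^r$. With $y_i=\gamma_i+V_i$, set
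\[
\Phi=p+K\sum_i(y_i^2-g_i)^2=\tilde p+K\sum_i(y_i^4-2y_i^2g_i),\qquad \tilde p=p+K\sum_ig_i^2 .
\]
On $D\times\R^r$ we have $\Phi\ge p+KG^2\ge0$. Also $\|\tilde p\|_{B,2d}\le1+rK\le NK$.

Let $P$ be the part of $\Phi$ of degree at most $3$ in $H$. Then
\[
\Phi-P=\Rem_4(\tilde p)+K\sum_i\Big(V_i^4-2\gamma_i^2\Rem_4(g_i)-4\gamma_iV_i\Rem_3(g_i)-2V_i^2\Rem_2(g_i)\Big).
\]
Apply Lemma~\ref{lem:taylor} with $s=2d$, so that $u=U/\sqrt n$. Each $V_i^{4-k}\langle\Lambda_\alpha,u^{\otimes k}\rangle$ is a quartic form in $H$ given by a tensor of norm at most $1$. By \eqref{eq:tensor}, for a suitable absolute constant $C_1$, each of the two polynomials
\begin{equation}\label{eq:rem}
C_1NK|H|^4\pm(\Phi-P)
\end{equation}
is a sum of terms $b(X)\sigma'(H)$. Here $b\in\cQ_0^{4d}$ is non-negative on $D$, and $\sigma'$ is a quartic sum of squares. In particular $P+C_1NK|H|^4\ge\Phi\ge0$ on $D\times\R^r$.

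If $x\notin D$, then $|x-c|\ge\frac12$ and hence $|H|\ge2$. The first claim of Lemma~\ref{lem:taylor} then gives $|P|\le CNK(1+|H|)^3\le CNK|H|^4$. Thus $P+C_2NK|H|^4\ge0$ on all of $\R^N$, for an absolute constant $C_2$. By Lemma~\ref{lem:cubic},
\[
\sigma=P+144\,C_2N^2K|H|^4
\]
is a sum of squares in $H$.

Now substitute \eqref{eq:H}. This choice of $V_i$ gives $y_i^2-g_i=V_i^2$, so $\Phi=p+K\sum V_i^4$. Therefore
\[
\rho=p-\sigma=(\Phi-P)-144\,C_2N^2K|H|^4-K\sum_iV_i^4 .
\]
We conclude by \eqref{eq:rem}, since $|H|^4-\sum V_i^4$ is a sum of squares and the entries of $H$ have degree at most $d$.
\end{proof}

\section{The Effective Positivstellensatz}\label{sec:main}

We now pass from local certificates to a global one. The result is the following.

\begin{theorem}[Effective Positivstellensatz]\label{thm:main}
Assume \eqref{eq:norm}. Let $f\ge f^*>0$ on $S$, let $\eps=f^*/\|f\|_B$, and let $(L,\cst)$ be admissible. Then $f\in\cQ^m$, where
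\begin{enumerate}
\item $m=O\big(n\log n+n\,d\,\cst^{1/2}(2/\eps)^{L/2}\big)$ if $L\ge1$;
\item $m=O\big((n+r)^{5/2}\,d\,\cst^{1/2}(2/\eps)^{L/2}\big)$ if $L\ge\frac12$ and $R\le\frac12$.
\end{enumerate}
The implied constants are absolute.
\end{theorem}

The proof differs from that of \eqref{eq:BMP} in two ways:
\begin{itemize}
\item the multipliers of the $g_i$ come from local certificates, and are not prescribed as functions of the $g_i$;
\item the errors are bounded directly in the quadratic module, so no second Positivstellensatz is applied to a polynomial of high degree.
\end{itemize}

\subsection{Partitions of unity by sums of squares}

Non-constant sums of squares cannot add up to $1$. We use instead a difference of two families of sums of squares, the second of which is small.

For an integer $l\ge1$, let $\Theta_l=\{2\pi j/(5l)\mid0\le j<5l\}$. Call a family $(h_\phi)_{\phi\in\Theta_l}$ of affine polynomials in one variable \emph{$l$-centred} if
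\[
|h_\phi(\cos\theta)|\le\frac2l\,(1+l|\theta-\phi|)^2\qquad\text{for all }\theta\in\R .
\]
We need two examples:
\begin{align}
h_\phi(t)&=t-\cos\phi,\label{eq:hx}\\
h_\phi(t)&=\frac{(1-t)/2-\gamma_\phi^2}{2\gamma_\phi},\qquad \gamma_\phi=\sin\frac\phi2+\frac1l\in\Big[\frac1l,2\Big].\label{eq:hz}
\end{align}
The first is clearly $l$-centred. For the second, note that $(1-\cos\theta)/2=\sin^2(\theta/2)$, and put $\delta=\big||\sin(\theta/2)|-\gamma_\phi\big|$. Then $\delta\le(1+l|\theta-\phi|)/l$ and
\[
|h_\phi(\cos\theta)|\le\frac{\delta(\delta+2\gamma_\phi)}{2\gamma_\phi}\le\delta+\frac{l\delta^2}2,
\]
which gives the required bound.

\begin{prop}\label{prop:partition}
Let $a\in\{\frac12,1\}$ and $0<\tau\le1$. For $1\le j\le\nu$, let $t_j\in\R[X]$ satisfy $a^2-t_j^2\in\cQ^{4d}$, and let $(h_{j,\phi})$ be an $l_j$-centred family. Put
\[
M=d+\sum_j\Big(l_j+\log\frac{2\nu}\tau\Big)\deg t_j\ \text{ if }a=\tfrac12,\qquad
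M=d+\sqrt{\frac\nu\tau}\,\sum_jl_j\deg t_j\ \text{ if }a=1 .
\]
There are $\Pi^+_\bphi,\Pi^-_\bphi\in\Sigma^{2,O(M)}$, indexed by $\bphi\in\prod_j\Theta_{l_j}$, with the following properties, where $w=\sum_\bphi\Pi^-_\bphi$:
\begin{enumerate}
\item $\sum_\bphi\Pi^+_\bphi=1+w$;
\item $w\preceq\tau$ in degree $O(M)$;
\item $\sum_\bphi(\Pi^+_\bphi+\Pi^-_\bphi)\,h_{j,\phi_j}(t_j)^s\preceq Cl_j^{-s}$ in degree $O(M)$, for all $j$ and $s\in\{2,4\}$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $j$ and write $l=l_j$. Lemma~\ref{lem:kernel} provides univariate sums of squares $\Gamma_\phi,\Delta_\phi$ such that the polynomials $J_\phi=\Gamma_\phi+(1-t^2)\Delta_\phi$ add up to $1$.

For an integer $k\ge1$, set $e=t^{2k}$ if $a=\frac12$, and $e=T_k(t)^2/k^2$ if $a=1$. Here $T_k$ is the Chebyshev polynomial; corrections by Chebyshev polynomials go back to \cite{Ste96}. In both cases $1-t^2+e\ge0$ on $\R$. In the second case this follows from $T_k^2=1+(t^2-1)U_{k-1}^2$ and $|U_{k-1}|\ge k$ for $|t|\ge1$, where $U_{k-1}$ is the Chebyshev polynomial of the second kind. Hence
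\[
\kappa^-_{j,\phi}=e\,\Delta_\phi,\qquad \kappa^+_{j,\phi}=\Gamma_\phi+(1-t^2+e)\Delta_\phi
\]
are sums of squares with difference $J_\phi$.

On $[-a,a]$ we have $e\le4^{-k}$ in the first case and $e\le k^{-2}$ in the second. So we can ensure $e\le\tau/(C\nu l^2)$ there, with $k=O(\log(2\nu l/\tau))$ or $k=O(l\sqrt{\nu/\tau})$ respectively. By Lemma~\ref{lem:kernel} we then have, on $[-a,a]$,
\begin{equation}\label{eq:1d}
w_j:=\sum_\phi\kappa^-_{j,\phi}\le\frac\tau{2\nu},\qquad
m_{j,s}:=\sum_\phi(\kappa^+_{j,\phi}+\kappa^-_{j,\phi})h_{j,\phi}^s\le Cl_j^{-s}.
\end{equation}
A univariate polynomial $q\ge0$ on $[-a,a]$ equals $s_0+(a^2-t^2)s_1$, with $s_0,s_1$ sums of squares of degree at most $\deg q+1$. After the substitution $t=t_j$, the inequalities \eqref{eq:1d} therefore become relations $\preceq$ in degree $O(M)$.

Expand $\prod_j(\kappa^+_{j,\phi_j}-\kappa^-_{j,\phi_j})(t_j)=\Pi^+_\bphi-\Pi^-_\bphi$, grouping the terms according to the parity of the number of minus signs. The $\Pi^\pm_\bphi$ are sums of squares of degree $O(M)$, and (i) holds. We also have
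\[
1+2w=\sum_\bphi(\Pi^+_\bphi+\Pi^-_\bphi)=\prod_j\big(1+2w_j(t_j)\big).
\]
If the $q_j$ are sums of squares and $q_j\preceq c_j$ for constants $c_j\ge0$, then $\prod q_j\preceq\prod c_j$, because
\[
\prod_jc_j-\prod_jq_j=\sum_jq_1\cdots q_{j-1}(c_j-q_j)c_{j+1}\cdots c_\nu .
\]
Thus $1+2w\preceq(1+\tau/\nu)^\nu\le1+2\tau$, which is (ii). The sum in (iii) equals $m_{j,s}(t_j)\prod_{i\ne j}(1+2w_i(t_i))$, and the same argument bounds it by $Cl_j^{-s}$. All these certificates have degree $O(M)$.
\end{proof}

\subsection{Degree bounds in the Effective Positivstellensatz}

In both proofs below, the first $n$ coordinates are $t_j=X_j/2$, with the families \eqref{eq:hx}. They satisfy $\frac14-t_j^2\in\cQ_0^2$. Let $c_\bphi$ be the projection of $\hat c_\bphi=2(\cos\phi_1,\dots,\cos\phi_n)$ on $\BB_R$. The polynomial $|X-\hat c_\bphi|^2-|X-c_\bphi|^2$ is affine and non-negative on $\BB_R$. Hence, in degree $2$,
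\begin{equation}\label{eq:centre}
|X-c_\bphi|^2\preceq4\sum_{j\le n}h_{j,\phi_j}(t_j)^2 .
\end{equation}

\begin{prop}\label{prop:linear}
If $p+KG\ge0$ on $\BB_R$ and $0<\eta\le1$, then $p+\eta\in\cQ^m$ with $m=O\big(n\log n+nd\,(K/\eta)^{1/2}\big)$.
\end{prop}
\begin{proof}
Apply Proposition~\ref{prop:partition} with $\nu=n$, $a=\frac12$, $\tau=\eta/2$ and all $l_j$ equal to an integer $l$. Multiply the certificate of Proposition~\ref{prop:local1} at $c_\bphi$ by $\Pi^+_\bphi$, and sum over $\bphi$. Using \eqref{eq:centre} and properties (i) and (iii), we get in degree $O(M)$
\[
0\preceq(1+w)\,p+\frac{16Kd^2}n\sum_\bphi\Pi^+_\bphi|X-c_\bphi|^2\preceq(1+w)\,p+\frac{CKd^2}{l^2}.
\]
By \eqref{eq:bern} and (ii), $wp\preceq w\preceq\eta/2$. Choosing $l=\lceil Cd(K/\eta)^{1/2}\rceil$ gives $0\preceq p+\eta$. Since $\log(1/\eta)=O(l)$, we have $M=O(n\log n+nl)$.
\end{proof}

\begin{prop}\label{prop:quadratic}
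If $R\le\frac12$, $p+KG^2\ge0$ on $D$ and $0<\eta\le1$, then $p+\eta\in\cQ^m$ with $m=O\big(N^{5/2}d\,(K/\eta)^{1/4}\big)$.
\end{prop}
\begin{proof}
Let $l\ge1$ be an integer, and take $l_j=dl$ for $j\le n$. For $1\le i\le r$, add the coordinate $t_{n+i}=1-2g_i$, with $l_{n+i}=l$ and the family \eqref{eq:hz}. By \eqref{eq:bern},
\[
1-t_{n+i}^2=4g_i(1-g_i)^2+4g_i^2(1-g_i)\in\cQ^{4d}.
\]
So Proposition~\ref{prop:partition} applies with $\nu=N$ and $a=\tau=1$, and $M=O(N^{3/2}dl)$. All the relations below hold in degree $O(M)$.

For each $\bphi$, apply Proposition~\ref{prop:local2} with $c=c_\bphi$ and $\gamma_i=\gamma_{\phi_{n+i}}$. It gives
\[
p=\sigma_\bphi+\rho_\bphi,\qquad \sigma_\bphi\in\Sigma^{2},\qquad \pm\rho_\bphi\preceq A|H_\bphi|^4,\qquad A=CN^2K.
\]
Abbreviate $h_j=h_{j,\phi_j}(t_j)$. Then $V_i=h_{n+i}$, so \eqref{eq:centre} yields
\[
|H_\bphi|^2\preceq Y:=64d^2\sum_{j\le n}h_j^2+\sum_{j>n}h_j^2 .
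\]
Multiply $Y-|H_\bphi|^2$ by the sum of squares $Y+|H_\bphi|^2$, and use $N\sum z_j^2-(\sum z_j)^2=\sum_{i<j}(z_i-z_j)^2$. This gives
\[
|H_\bphi|^4\preceq Y^2\preceq CN\Big(d^4\sum_{j\le n}h_j^4+\sum_{j>n}h_j^4\Big).
\]
By property (iii), the sum of squares
\[
Z:=\sum_\bphi(\Pi^+_\bphi+\Pi^-_\bphi)|H_\bphi|^4
\quad\text{satisfies}\quad Z\preceq CN^2l^{-4}.
\]

Now define
\[
\pi_\bphi=(1-w)\,\Pi^+_\bphi+w\,\Pi^-_\bphi .
\]
By (ii), $\pi_\bphi\succeq0$. By (i), $\sum_\bphi\pi_\bphi=(1-w)(1+w)+w^2=1$. So the $\pi_\bphi$ form an exact partition of unity inside the quadratic module. As $\sigma_\bphi$ is a sum of squares, $\pi_\bphi\sigma_\bphi\succeq0$. For the error terms,
\[
\pi_\bphi\rho_\bphi=\Pi^+_\bphi\rho_\bphi+w\Pi^+_\bphi(-\rho_\bphi)+w\Pi^-_\bphi\rho_\bphi\succeq-A(1+w)(\Pi^+_\bphi+\Pi^-_\bphi)|H_\bphi|^4,
\]
because the three factors $\Pi^+_\bphi$, $w\Pi^+_\bphi$ and $w\Pi^-_\bphi$ are sums of squares. Summing over $\bphi$ and using $w\preceq1$, we obtain
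\[
p=\sum_\bphi\pi_\bphi(\sigma_\bphi+\rho_\bphi)\succeq-A(1+w)Z\succeq-2AZ\succeq-CN^4K\,l^{-4}.
\]
It remains to choose $l=\lceil CN(K/\eta)^{1/4}\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\omega=1$ in case (i) and $\omega=2$ in case (ii). Let $p$ and $K$ be as in Lemma~\ref{lem:penalty}, and put $\eta=\eps/4$. Then $p+\eta=f/2$ and
\[
(K/\eta)^{1/(2\omega)}=2^{1/(2\omega)}\,\cst^{1/2}(2/\eps)^{L/2}.
\]
Apply Proposition~\ref{prop:linear} in case (i) and Proposition~\ref{prop:quadratic} in case (ii).
\end{proof}

\subsection{Optimality of the exponent}

The case $L=1$ of the next theorem is known: \cite{BGH26} gives an example with four quadratic forms. We use a variant with three forms, and add a variable to reach the other exponents.

\begin{theorem}\label{thm:sharp}
Let $L\in[\frac12,1]$ be rational, and write $L=(k-j)/k$ with integers $0\le j<k$. In the variables $(x,y,t,z)$, let
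\[
g_1=t-xy,\quad g_2=t+x(x+y),\quad g_3=t+y(x+y),\quad g_4=g_0=\tfrac14-x^2-y^2-t^2-z^2,
\]
and let $f_\eta=z^{2j}t+z^{2k}+\eta$ for $0<\eta\le 4^{-2k}$. Then $\eps(f_\eta)$ is comparable to $\eta$, and there is a pair $(L,\cst)$ that is admissible for all $f_\eta$. If $f_\eta\in\cQ^m$, then $m\ge\eta^{-L/2}/20$. Consequently the least such $m$ has the exact order $\eps^{-L/2}$.
\end{theorem}
\begin{proof}
Two of the three numbers $x$, $y$, $-(x+y)$ have a non-negative product. Hence $t\ge\min(g_1,g_2,g_3)$ everywhere. So $t\ge0$ on $S$, and the minimum of $f_\eta$ on $S$ is $\eta$, attained at the origin. The norms $\|f_\eta\|_B$ lie between two positive constants, so $\eps(f_\eta)$ is comparable to $\eta$.

Where $f_\eta<\eta$, we have $z^{2(k-j)}<-t$, and thus $\eta-f_\eta\le z^{2j}(-t)\le(-t)^{1/L}$. As $-t$ is at most a constant multiple of $G$, there is an admissible pair $(L,\cst)$ with $\cst$ independent of $\eta$.

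Suppose that $f_\eta\in\cQ^m$. Substitute $z=\eta^{1/(2k)}\le\frac14$ and divide by $z^{2j}$. With $\tau=2\eta^L$, we get
\[
t+\tau=\sigma_0+\sigma_1g_1+\sigma_2g_2+\sigma_3g_3+\sigma_4g_4 .
\]
The $\sigma_i$ are sums of squares in $(x,y,t)$, each term has degree at most $m$, and $g_4\ge0$ for $x^2+y^2+t^2\le\frac3{16}$. Assume for a contradiction that $m^2\tau\le1/200$. We use the classical inequalities of Bernstein, Markov and Chebyshev \cite[Ch.~5]{BE95}.

On the line $(u,-u,0)$ we have $g_1=u^2$ and $g_2=g_3=0$. So $0\le u^2\sigma_1(u,-u,0)\le\tau$ for $|u|\le\frac14$. A polynomial $q$ of degree at most $m$ satisfies $|q''(0)|\le m^2\max_{[-1,1]}|q|$, by Bernstein's inequality for $q(\sin\theta)$. After rescaling, this gives $\sigma_1(0)\le8m^2\tau$. The lines $(u,0,0)$ and $(0,u,0)$ give the same bound for $\sigma_2(0)$ and $\sigma_3(0)$. Thus $\sigma(t)=(\sigma_1+\sigma_2+\sigma_3)(0,0,t)$ satisfies
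\[
\sigma(0)\le24m^2\tau .
\]

On the axis $x=y=0$ we have $t\sigma(t)\le t+\tau$ for $|t|\le\frac14$. Hence $0\le\sigma\le2$ on $[\tau,\frac14]$, and $\sigma(-2\tau)\ge\frac12$. Chebyshev's inequality gives $\sigma\le2T_m(1+48\tau)\le2\cosh(m\sqrt{96\tau})\le4$ on $[-2\tau,\frac14]$. Markov's inequality then gives $|\sigma'|\le32m^2$ on this interval, so
\[
\sigma(0)\ge\tfrac12-64m^2\tau .
\]
The two estimates imply $88m^2\tau\ge\frac12$, a contradiction. Therefore $m^2>\eta^{-L}/400$. The matching upper bound is Theorem~\ref{thm:main}(ii).
\end{proof}

The CQC fails in these examples, since $g_1,g_2,g_3$ have the same gradient at the origin. For $L<1$, the bounds recalled in the introduction give at best the order $\eps^{-1/2}$ for them.

The restriction $L\ge\frac12$ in Theorem~\ref{thm:main} cannot be dropped. For a perturbation $q+\eta$ of the Choi--Lam quartic form $q$ on a cube centred at the origin, we have $F=0$, so every $L>0$ is admissible. Yet a degree of order $\eta^{-1/4}$ is necessary \cite{BGH26}.

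\subsection{Some consequences, remarks and perspectives}

Theorem~\ref{thm:main} uses the given description of $S$. At the cost of two logarithms, one may compute the \L ojasiewicz exponent with any other inequalities that are valid on $S$.

\begin{corollary}\label{cor:intrinsic}
Assume \eqref{eq:norm} with $R\le\frac12$. Let $\mathbf p=(p_1,\dots,p_s)$ be non-zero polynomials that are non-negative on $S$, and define $G_{\mathbf p}$ like $G$, with $\mathbf p$ in place of $\g$. Suppose that $F^\ell\le\cst\,G_{\mathbf p}$ on $D$, with $\frac12\le\ell\le1$ and $\cst\ge1$. Then $f\in\cQ^m$ for some
\[
m\le C'\,\eps^{-\ell/2}\log^2(2/\eps),
\]
where $C'$ depends only on $\g$, $\mathbf p$, $R$, $\cst$ and $\deg f$.
\end{corollary}
\begin{proof}
Scale so that $\|f\|_B=\|p_i\|_B=1$. Put $\tau=(\eps/2)^\ell/(2\cst)$, $q_i=(p_i+\tau)/2$ and $G'=\max(0,-q_1,\dots,-q_s)$. Then $\|q_i\|_B\le1$ and $G_{\mathbf p}\le2G'+\tau$. Where $F>\eps/2$ we have $\cst\tau\le F^\ell/2$, and so $F^\ell\le4\cst\,G'$.

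The proof of Lemma~\ref{lem:penalty} uses the \L ojasiewicz inequality only at such points. Proposition~\ref{prop:quadratic} therefore represents $f$ in terms of the generators $g_0,q_1,\dots,q_s$, in degree at most $C'\eps^{-\ell/2}$. By Theorem~\ref{thm:universal}, each $q_i$ lies in $\cQ^{m'}$ with $m'\le C'\tau^{-1/2}\log^2(2/\tau)$. Substitute these representations for the $q_i$. The two degrees add, which gives the claim.
\end{proof}

For non-constant $f$, the choice $\mathbf p=(f-f^*)$ always allows $\ell=1$ and gives back the order of Theorem~\ref{thm:universal}. Any choice with $\ell<1$ gains a power of $\eps$, however degenerate $\g$ is. The next remark describes a general class of such cases.

\begin{remark}
Suppose that $E\le\cst'G_{\mathbf p}$ on $D$ for some constant $\cst'$, and that $\nabla f$ vanishes at every minimizer of $f$ on $S$. Then one can take $\ell<1$. Indeed, the \L ojasiewicz inequality on $S$ gives $|\nabla f|\le c_1(f-f^*)^\theta$ for some $0<\theta\le\frac12$. For $x\in D$, let $z\in S$ be a closest point and put $\varphi=f(z)-f^*$. Taylor's formula and Young's inequality give
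\[
f(x)-f^*\ge\varphi-c_1\varphi^\theta E(x)-c_2E(x)^2\ge-c_3E(x)^{1/(1-\theta)} .
\]
So $\ell=1-\theta$ is suitable. When $\mathbf p=\g$, Theorem~\ref{thm:main}(ii) applies directly and there is no logarithm.
\end{remark}

\begin{remark}
Lemma~\ref{lem:taylor} with $k=1$ gives $F\le2dE$ on $D$. Under the CQC, $E\le\cst_{E,G}\,G$, and \cite[Sec.~2]{BMP} bounds $\cst_{E,G}$ in terms of the conditioning of $\g$. Theorem~\ref{thm:main}(i) then gives
\[
m=O\big(n\log n+n\,d^{3/2}(1+\cst_{E,G})^{1/2}\eps^{-1/2}\big),
\]
in place of the explicit bound of order $\eps^{-10}$ in \cite{BMP}.
\end{remark}

Two problems remain open here. The first is to reach the order $\eps^{-1/4}$ under the CQC, for every objective, with a constant polynomial in the dimension. The local certificates would then contain multiples of the $g_i$, and these cannot be multiplied by the weights $\pi_\bphi$ inside the quadratic module. The second is to find a moderate explicit constant in Theorem~\ref{thm:universal}.

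\appendix
\section{Approximation properties}\label{app}

The following lemma describes a classical Jackson-type kernel in the form used in Proposition~\ref{prop:partition}.

\begin{lemma}\label{lem:kernel}
For every $l\ge1$ there are sums of squares $\Gamma_\phi,\Delta_\phi\in\R[t]$ of degree at most $10l$, indexed by $\phi\in\Theta_l$, such that the polynomials $J_\phi=\Gamma_\phi+(1-t^2)\Delta_\phi$ add up to $1$. Moreover, for every $l$-centred family $(h_\phi)$ and $s\in\{0,2,4\}$,
\[
\sum_\phi J_\phi h_\phi^s\le Cl^{-s}\quad\text{and}\quad\sum_\phi\Delta_\phi h_\phi^s\le Cl^{2-s}\qquad\text{on }[-1,1].
\]
\end{lemma}
\begin{proof}
Let $q(\theta)=\lambda\big(\sum_{j=0}^{l-1}e^{\mathrm ij\theta}\big)^5$ with $\lambda>0$. The trigonometric polynomial $|q|^2$ has degree less than $5l$, so $\sum_{\phi\in\Theta_l}|q(\theta-\phi)|^2$ does not depend on $\theta$. Choose $\lambda$ so that this sum is $1$. Then $|q(0)|\le1$, that is, $\lambda\le l^{-5}$. Consequently
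\[
|q(\theta)|^2\le\min\Big(1,\Big(\frac\pi{l|\theta|}\Big)^{10}\Big)\qquad\text{for }|\theta|\le\pi .
\]

Write $q(\theta-\phi)=q_1(\cos\theta)+\sin\theta\,q_2(\cos\theta)$, with complex polynomials $q_1,q_2$ of degree less than $5l$. Put $\Gamma_\phi=|q_1|^2$ and $\Delta_\phi=|q_2|^2$. The parallelogram identity gives
\[
J_\phi(\cos\theta)=\tfrac12\big(|q(\theta-\phi)|^2+|q(-\theta-\phi)|^2\big),
\]
so $\sum_\phi J_\phi=1$.

The function $h_\phi(\cos\theta)$ is even and periodic. We may therefore bound it using the distance on the circle from $\phi$ to either $\theta$ or $-\theta$. The nodes have spacing $2\pi/(5l)$, and so
\[
\sum_\phi J_\phi h_\phi^s\le Cl^{-s}\sum_{j\ge0}(1+j)^{2s-10}\le Cl^{-s}.
\]

Finally, $Q=\sum_\phi\Delta_\phi h_\phi^s$ is non-negative and has degree at most $k=14l$. On $[-1,1]$ it satisfies $(1-t^2)Q\le\sum_\phi J_\phi h_\phi^s\le Cl^{-s}$. Let $Q^*$ be its maximum on $[-1,1]$. By Markov's inequality, $Q\ge Q^*/2$ on a subinterval of length $1/(2k^2)$. This subinterval contains a point where $1-t^2\ge1/(4k^2)$. Hence $Q^*\le8k^2\,Cl^{-s}$, as required.
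\end{proof}

\end{document}
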